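\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{bigtheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{conventions}[proposition]{Conventions}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Zo}{\mathcal{Z}_0}
\newcommand{\F}{\tilde F}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\SL}{\operatorname{SL}_2(\C)}
\newcommand{\Rc}{\check{\mathcal{R}}}
\newcommand{\Rb}{\check{\overline{\mathcal{R}}}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\bur}{\mathcal{B}}
\newcommand{\dbl}{\mathcal{T}}
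\newcommand{\mt}{\mathbf{t}}
\newcommand{\Hlf}{\operatorname{H}_1^{\mathrm{lf}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\title{Affine colorings of braids and nonabelian Reidemeister torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of McPhail-Snyder: quantum
$\mathfrak{sl}_2$ at $q=i$ is Schur-Weyl dual to the
$\operatorname{SL}_2(\mathbb{C})$-twisted Burau representation, and the
doubled holonomy invariant of a link equals its twisted Reidemeister torsion.
The generators of the quantum group lift a matrix coloring of a braid to a
coloring by affine maps of the plane, which is a twisted cocycle. The doubled
braiding is an automorphism of a Clifford algebra, and its partial trace is
Wada's determinant.
\end{abstract}

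\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be an oriented link in $S^3$ and let
$\rho:\pi_1(S^3\setminus L)\to\SL$ be a representation. The pair $(L,\rho)$ is
an \emph{$\SL$-link}. It is \emph{nonsingular} if no meridian is sent to a
matrix with eigenvalue $1$.

Suppose $L$ is the closure of a braid $\beta$ on $n$ strands. Then $\beta$
acts on the twisted homology of the punctured disc $D_n$ by the Burau
representation $\bur(\beta)$. It also acts on the quantum group
$\U=\U_i(\mathfrak{sl}_2)$. After a conjugation, $\rho$ is encoded by a tuple
$a$ of central characters of $\U$, and Kashaev and Reshetikhin
\cite{KR04,KR05} assign to $\beta$ an algebra map $\alg(\beta)$ on the quotient
of $\U^{\otimes n}$ by $\ker a$. Braids encoded in this way are called
\emph{admissible}. McPhail-Snyder \cite{M} proved two theorems relating these
actions, and we give new proofs of both.

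\subsection{Schur-Weyl duality}
The first theorem concerns an explicit subspace
$\mathfrak H_n\subset\U[\Omega^{-1}]^{\otimes n}$, where $\Omega$ is the
Casimir element (Definition~\ref{def:generators}).

\begin{bigtheorem}[{\cite[Theorem 1]{M}}]\label{thm:sw}
Let $n\ge2$.
\begin{enumerate}
\item For the nonsingular tuples $a$ there are isomorphisms
$\phi_a:\Hlf(D_n;\rho_a)\to\mathfrak H_n/\ker a$ such that
\[
 \alg(\beta)\circ\phi_a=\phi_{a'}\circ\bur(\beta)
\]
for every admissible braid $\beta:a\to a'$.
\item $\mathfrak H_n$ generates a Clifford algebra that supercommutes with
the image of $\U$ under the iterated coproduct.
\end{enumerate}
\end{bigtheorem}

\subsection{The doubled invariant and the torsion}
The second theorem concerns a double $\dbl$ of the holonomy invariant of
Blanchet, Geer, Patureau-Mirand and Reshetikhin \cite{BGPR}. Choose
$\bm\mu$, a square root of a meridian eigenvalue for each component of $L$.
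Each strand then carries a simple module $V\boxtimes V^*$, the braid acts on
the tensor product by a map $\dbl(\beta)$, and $\dbl(L,\rho,\bm\mu)$ is the
modified trace $\mt(\dbl(\beta))$.

\begin{bigtheorem}[{\cite[Theorem 2]{M}}]\label{thm:torsion}
Let $(L,\rho)$ be a nonsingular $\SL$-link. For every $\bm\mu$ and every
admissible braid $\beta$ whose closure is conjugate to $(L,\rho)$,
\[
 \dbl(L,\rho,\bm\mu)=\mt(\dbl(\beta))=\pm\tau(L,\rho).
\]
\end{bigtheorem}

Here $\tau(L,\rho)$ is the twisted Reidemeister torsion of the exterior of
$L$. It is considered up to sign, and is $0$ if the twisted chain complex is
not acyclic.

\subsection{The method}
In \cite{M}, Theorem~\ref{thm:sw} is proved by computing the matrices of both
braid actions and finding a change of basis between them. For
Theorem~\ref{thm:torsion} the duality is then extended to a mirror theory and
to the double. An invariant vector is found by a kernel computation, and
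multiplicity spaces are determined using projective covers and a double
centralizer argument. The last step requires stabilizing $\beta$ until its
total holonomy is nonsingular.

We replace all of this with three steps.
\begin{enumerate}
\item The matrix equations that define a coloring at a crossing also hold for
affine maps whose translation parts come from the generators of $\U$. So
$\alg(\beta)$ acts on the span of these generators dually to the way $\beta$
acts on twisted cocycles (Theorem~\ref{thm:affine}).
\item Under $V\boxtimes V^*=\End V$, the map $\dbl(\beta)$ is $\alg(\beta)$
and the invariant vector is $1$ (Proposition~\ref{prop:double}).
\item The algebra $\bigotimes_j\End V_j$ is the Clifford algebra on the same
generators, so closing all strands but one gives a determinant
(Proposition~\ref{prop:trace}). By (1) it is the determinant in Wada's formula
for the torsion.
\end{enumerate}
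We use no Burau matrices, tensor product decompositions or Markov moves. In
particular the invariance of $\dbl(L,\rho,\bm\mu)$ up to sign is a consequence
of the proof and not an input. Theorem~\ref{thm:sw} follows quickly from (1)
and is not needed for Theorem~\ref{thm:torsion}. No result of \cite{M} is
assumed.

\subsection{Relation to earlier work}
The Clifford structure on $\U^{\otimes n}$ and the elements $\alpha_j^\nu$
below are due to McPhail-Snyder \cite{M}, who extended the abelian duality of
Reshetikhin, Stroppel and Webster \cite{RSW}. Both families of generators we
use are Jordan-Wigner transforms. Writing a Burau determinant as a supertrace
on an exterior algebra goes back at least to Kauffman and Saleur \cite{KS} and
is also the last step of \cite{M}. Theorem~\ref{thm:torsion} appears again in
the thesis \cite{Mthesis}, still by way of the reduced Burau representation,
and it is applied in \cite{MCS}. The thesis also normalizes the double at other
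roots of unity.

The idea of braiding the bimodules $\End V$ by the algebra automorphism itself
is due to Kashaev and Reshetikhin \cite{KR05}. Chen, McPhail-Snyder, Morrison
and Snyder \cite{CMMS} develop it at roots of unity of odd order, and they
raise the question of its relation to the norm-square of the invariant of
\cite{BGPR}. Step (2) makes such a comparison for the functor $\dbl$ at $q=i$.

Alexander matrices were interpreted through affine representations by Burde
\cite{Burde} and de Rham \cite{deRham}; see \cite{GMM} for the ordinary Burau
representation. The torsion formula is that of Wada \cite{Wada} and Kitano
\cite{Kitano}, which A.~Conway \cite{Conway} applied to twisted Burau maps.
Our contribution is the affine lift in (1) and its combination with (2) and
(3).

\subsection{Plan of the paper}
\begin{description}
\item[Section 2] Colored braids and the braiding of $\U$.
\item[Section 3] The Burau representation and the torsion in terms of cocycles.
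\item[Section 4] The affine lift and the proof of Theorem~\ref{thm:sw}.
\item[Section 5] The double $\dbl$ and its modified trace.
\item[Section 6] The proof of Theorem~\ref{thm:torsion}.
\end{description}

\section{Colored braids and quantum \texorpdfstring{$\mathfrak{sl}_2$}{sl2}}

This section recalls the setting of \cite{KR04,KR05,BGPR} in the normalization
of \cite{M}.

\begin{conventions}
The free group $F_n=\pi_1(D_n)$ has meridian generators $x_1,\dots,x_n$. We
mostly use the generators $y_j=x_j\cdots x_1$, so that $y_n$ is the boundary
loop. A braid $\beta$ induces an automorphism $\beta_*$ of $F_n$, which carries
loops from its incoming end to its outgoing end. On generators it is
determined by
\[
 (\sigma_k)_*x_k=x_{k+1},\qquad(\sigma_k)_*y_j=y_j\quad(j\ne k).
\]
Representations transform by $\rho\mapsto\rho\beta_*^{-1}$. For $\sigma_1$ this
is the rule $(g_1,g_2)\mapsto(g_1^{-1}g_2g_1,g_1)$.
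\end{conventions}

\subsection{Colorings by pairs}
We will color braids both by matrices and by affine maps, so let $G$ be any
group.

\begin{definition}
Let $a=(\chi_1,\dots,\chi_n)$ be a tuple of pairs
$\chi_j=(\chi_j^+,\chi_j^-)\in G\times G$. Put
$A_j^\pm=\chi_1^\pm\cdots\chi_j^\pm$ and define $\rho_a:F_n\to G$ by
\[
 \rho_a(y_j)=A_j^+(A_j^-)^{-1}.
\]
A generator $\sigma_k:a\to a'$ is \emph{admissible} if $\chi_j'=\chi_j$ for
$j\ne k,k+1$ and
\begin{equation}\label{eq:crossing}
 \chi_k^+\chi_{k+1}^+=\chi_k^{\prime+}\chi_{k+1}^{\prime+},\qquad
 \chi_k^-\chi_{k+1}^-=\chi_k^{\prime-}\chi_{k+1}^{\prime-},\qquad
 \chi_k^-\chi_{k+1}^+=\chi_k^{\prime+}\chi_{k+1}^{\prime-}.
\end{equation}
An \emph{admissible braid} is a composite of admissible generators and their
inverses.
\end{definition}

\begin{lemma}\label{lem:holonomy}
If $\beta:a\to a'$ is admissible, then $\rho_{a'}\beta_*=\rho_a$.
\end{lemma}

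\begin{proof}
Take $\beta=\sigma_k$. By the first two equations in \eqref{eq:crossing}, the
products $A_j^\pm$ with $j\ne k$ are the same for $a$ and $a'$, and hence so
are the images of these $y_j$. From $x_j=y_jy_{j-1}^{-1}$ we get
\begin{equation}\label{eq:meridians}
\begin{aligned}
 \rho_a(x_k)&=A_{k+1}^+\,(A_{k-1}^+\,\chi_k^-\chi_{k+1}^+)^{-1},\\
 \rho_{a'}(x_{k+1})&=A_{k+1}^+\,
   (A_{k-1}^+\,\chi_k^{\prime+}\chi_{k+1}^{\prime-})^{-1}.
\end{aligned}
\end{equation}
These agree by the third equation.
\end{proof}

In particular an admissible braid $\beta:a\to a$ closes up to a link $L$, and
$\rho_a$ descends to the group of $L$.

\subsection{The quantum group and its characters}
The algebra $\U$ has generators $K^{\pm1},E,F$, where $K$ anticommutes with $E$
and $F$ and $[E,F]=2i(K-K^{-1})$. We replace $F$ by $\F=iKF$. With $X$ standing
for either $E$ or $\F$, the Hopf algebra structure becomes
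\begin{gather*}
 KX=-XK,\qquad E\F+\F E=2(K^2-1),\\
 \Delta K=K\otimes K,\qquad\Delta X=X\otimes K+1\otimes X,\\
 S(K)=K^{-1},\qquad S(X)=-XK^{-1}.
\end{gather*}
The subalgebra $\Zo=\C[K^{\pm2},E^2,\F^2]$ is central. So is the Casimir
element $\Omega=K-K^{-1}(1+E\F)$, which satisfies
\begin{equation}\label{eq:casimir}
 [E,\F]=-2K\Omega,\qquad K^2\Omega^2=(K^2-1)^2-E^2\F^2 .
\end{equation}

We identify a character $\chi:\Zo\to\C$ with the pair of matrices
\[
 \chi^+=\begin{pmatrix}\kappa&0\\ \phi&1\end{pmatrix},\quad
 \chi^-=\begin{pmatrix}1&\epsilon\\0&\kappa\end{pmatrix},\qquad
 \kappa=\chi(K^2),\quad\epsilon=\chi(E^2),\quad\phi=\chi(\F^2).
\]
These pairs form a group, and $\psi(\chi)=\chi^+(\chi^-)^{-1}$ is a bijection
from it to the set of matrices in $\SL$ with nonzero upper left entry. Unless
we say otherwise, $a$ is from now on a tuple of characters. The meridian
$\rho_a(x_j)$ is conjugate to $\psi(\chi_j)$, and \eqref{eq:casimir} gives
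\begin{equation}\label{eq:omega}
 \chi(\Omega^2)=\tr\psi(\chi)-2=-\det(\psi(\chi)-1).
\end{equation}
We call $\chi$ \emph{nonsingular} if this number is nonzero, and $a$
nonsingular if every $\chi_j$ is.

\begin{remark}
Every $\SL$-link is conjugate to the closure of an admissible braid, so
Theorem~\ref{thm:torsion} covers all nonsingular links. To see this, choose a
braid word for $L$. Its levels give finitely many matrices $\rho(y_j)$, and
after a generic conjugation all of them have nonzero upper left entry. The
representation at each level is then $\rho_a$ for a unique $a$. At a crossing,
injectivity of $\psi$ shows that $A_j^\pm$ is unchanged for $j\ne k$, and
\eqref{eq:meridians} gives the remaining equation of \eqref{eq:crossing}.
\end{remark}

A \emph{fractional eigenvalue} of a nonsingular $\chi$ is a number $\mu$ such
that $\omega=\mu-\mu^{-1}$ has $\omega^2=\chi(\Omega^2)$. There is a unique
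simple module $V(\chi,\mu)$ on which $\Zo$ acts by $\chi$ and $\Omega$ by
$\omega$, and it has dimension $2$ \cite[\S6]{BGPR}. By \eqref{eq:casimir} the
algebra $\U/(\ker\chi,\Omega-\omega)$ is spanned by $1,E,\F,E\F$, so it equals
$\End V(\chi,\mu)$.

\subsection{The braiding automorphism}
Write $\U_a$ for the quotient of $\U^{\otimes n}$ by the ideal generated by
$\ker a=\ker(\chi_1\otimes\cdots\otimes\chi_n)$. The following result defines
$\alg$.

\begin{theorem}[{\cite{KR04}, \cite[\S6]{BGPR}; see also \cite[\S\S2--3]{MR}}]
After inverting the nonzero elements of $\Zo\otimes\Zo$, the algebra
$\U\otimes\U$ has an automorphism $\Rc$ that satisfies the braid relation,
fixes $\Delta(\U)$ pointwise, exchanges $\Omega\otimes1$ with
$1\otimes\Omega$, and has
\begin{equation}\label{eq:R}
\begin{gathered}
 \Rc(E\otimes1)=K\otimes E,\qquad\Rc(K\otimes\F)=\F\otimes1,\\
 \Rc(K\otimes1)=1\otimes K-\F\otimes E.
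\end{gathered}
\end{equation}
If $\sigma_k:a\to a'$ is admissible, then $\Rc$ acting in factors $k,k+1$
induces an algebra isomorphism $\alg(\sigma_k):\U_a\to\U_{a'}$.
\end{theorem}

The second formula in \eqref{eq:R} is the usual
$\Rc(1\otimes F)=F\otimes K^{-1}$ multiplied by $i\Delta K$. We define
$\alg(\beta)$ for admissible $\beta$ by composition.

We need one more value of $\Rc$. The element
\[
 (K\otimes1)(1\otimes K-E\otimes\F)=\Delta K-(K\otimes\F)(E\otimes1)
\]
is sent to $K\otimes K-\F K\otimes E=\Rc(K\otimes1)\,(K\otimes1)$. Cancelling
$\Rc(K\otimes1)$ gives
\begin{equation}\label{eq:R2}
 \Rc(1\otimes K-E\otimes\F)=K\otimes1.
\end{equation}

\section{Cocycles, the Burau representation and the torsion}

For $\rho:F_n\to\SL$, let $Z^1(\rho)$ be the space of \emph{cocycles}, that
is, maps $u:F_n\to\C^2$ with $u(xy)=u(x)+\rho(x)u(y)$. Equivalently, $x\mapsto
(v\mapsto\rho(x)v+u(x))$ is a homomorphism to the affine group of $\C^2$. The
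values $u(y_1),\dots,u(y_n)$ are arbitrary, and they determine $u$ through Fox
derivatives:
\begin{equation}\label{eq:fox}
 u(x)=\sum_k\rho(\partial x/\partial y_k)\,u(y_k).
\end{equation}

\subsection{The Burau representation}
The reduced twisted Burau representation $\bur$ is the action of braids on the
locally finite homology $\Hlf(D_n;\rho)$. Poincar\'e-Lefschetz duality
identifies this space naturally with
$\operatorname{H}^1(D_n,\partial D_n;\rho)$. (We need not distinguish $\rho$
from its dual, since $\SL$ preserves a symplectic form.) The pair
$(D_n,\partial D_n)$ is homotopy equivalent to the wedge of the circles $y_j$
relative to the circle $y_n$. Therefore
\begin{equation}\label{eq:burau}
 \Hlf(D_n;\rho)=\{u\in Z^1(\rho):u(y_n)=0\},\qquad
 \bur(\beta)u=u\circ\beta_*^{-1}.
\end{equation}

\subsection{Wada's formula}

\begin{proposition}[\cite{Wada,Kitano}]\label{prop:wada}
Let $(L,\rho)$ be the closure of $\beta$, and suppose
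$\det(\rho(y_1)-1)\ne0$. Let $\delta$ be the determinant of the linear map
\[
 \bigl(u(y_j)\bigr)_{j=2}^{n}\longmapsto
 \bigl(u(y_j)-u(\beta_*y_j)\bigr)_{j=1}^{n-1},
\]
where $u$ ranges over the cocycles with $u(y_1)=0$. Then
\[
 \tau(L,\rho)=\pm\frac{\delta}{\det(\rho(y_1)-1)}.
\]
\end{proposition}

\begin{proof}
We recall the standard argument. The exterior of $L$ together with the braid
axis is the mapping torus of $\beta$. It is simple homotopy equivalent to the
complex of the presentation
$\langle y_1,\dots,y_n,t\mid t^{-1}y_jt=\beta_*y_j\rangle$, whose last relation
is the torus around the axis. Filling in the axis adds a $2$-cell along $t$ and
a $3$-cell, and these cancel $t$ and the last relation. What remains is the
complex of
\[
 \langle y_1,\dots,y_n\mid y_j=\beta_*y_j,\ 1\le j\le n-1\rangle .
\]
Its two twisted boundary matrices have blocks
$\rho(\partial(y_j-\beta_*y_j)/\partial y_k)$ and $\rho(y_k)-1$. The block
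$\rho(y_1)-1$ is invertible. So the complex is acyclic exactly when the minor
of the first matrix omitting $k=1$ is nonzero, and the torsion is, up to sign,
that minor divided by $\det(\rho(y_1)-1)$ \cite[\S2]{Turaev}. By
\eqref{eq:fox} the minor is $\delta$.
\end{proof}

\section{Affine colorings and Schur-Weyl duality}

\subsection{Clifford generators}
Subscripts on $K,E,\F,\Omega$ indicate tensor factors. Put
$\KK=K_1\cdots K_n$ and $R=\Zo[\Omega^{-2}]^{\otimes n}$.

\begin{definition}\label{def:generators}
For $1\le j\le n$ define elements of $\U[\Omega^{-1}]^{\otimes n}$ by
\begin{align*}
 e_j&=E_jK_{j+1}\cdots K_n,&
 \alpha_j^1&=K_1\cdots K_{j-1}E_j\Omega_j^{-1},\\
 f_j&=\F_jK_{j+1}\cdots K_n,&
 \alpha_j^2&=K_1\cdots K_{j-1}\F_j\Omega_j^{-1}.
\end{align*}
As in \cite{M}, $\mathfrak H_n$ is the $R$-span of the differences
$\alpha_j^\nu-\alpha_{j+1}^\nu$. We write $H_a$ for the $\C$-span of all the
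$e_j$ and $f_j$ in $\U_a$.
\end{definition}

The iterated coproducts of $K,E,\F$ are $\KK,\sum_je_j,\sum_jf_j$. If $a$ is
nonsingular and has fractional eigenvalues $\mu_j$, we put
$V_j=V(\chi_j,\mu_j)$ and
\[
 M_a=\U_a/(\Omega_1-\omega_1,\dots,\Omega_n-\omega_n)
    =\End V_1\otimes\cdots\otimes\End V_n .
\]

\begin{lemma}\label{lem:clifford}
Let $(p_j,q_j)$ be either of the families $(e_j,f_j)$ and
$(\alpha_j^1,\alpha_j^2)$.
\begin{enumerate}
\item The elements $p_j,q_j$ anticommute with $\KK$ and with $p_k,q_k$ for
$k\ne j$. Also $p_j^2$, $q_j^2$ and $p_jq_j+q_jp_j$ lie in $R$.
\item $[p_j,q_j]$ is $K_j$ times a central unit of
$\U[\Omega^{-1}]^{\otimes n}$.
\item The $2n$ elements $p_j,q_j$ are linearly independent in $M_a$, and $M_a$
is the Clifford algebra of their span.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow at once from the relations of $\U$ and
\eqref{eq:casimir}. By (2), the subalgebra of $M_a$ generated by the family
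contains every $K_j$. It therefore contains every $E_j$ and $\F_j$, and is all
of $M_a$. By (1) it is spanned by the $4^n$ ordered square-free monomials.
Since $\dim M_a=4^n$, these form a basis.
\end{proof}

\subsection{The affine lift}
Let $a$ be nonsingular. For a linear functional $\xi\in H_a^*$, let
$u_\xi\in Z^1(\rho_a)$ be the cocycle with
\begin{equation}\label{eq:cocycle}
 u_\xi(y_j)=A_j^+
 \begin{pmatrix}\xi(e_1+\cdots+e_j)\\ \xi(f_1+\cdots+f_j)\end{pmatrix},
 \qquad 1\le j\le n.
\end{equation}
The $e_j,f_j$ are a basis of $H_a$ by Lemma~\ref{lem:clifford}(3), so
$\xi\mapsto u_\xi$ is an isomorphism $H_a^*\to Z^1(\rho_a)$.

\begin{theorem}\label{thm:affine}
Let $\beta:a\to a'$ be admissible. Then $\alg(\beta)$ restricts to an
isomorphism $B:H_a\to H_{a'}$, and
\[
 u_{\xi'}\circ\beta_*=u_{\xi'\circ B}\qquad\text{for all }\xi'\in H_{a'}^*.
\]
\end{theorem}

\begin{proof}
Both claims are preserved by composition and inversion, so take
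$\beta=\sigma_k$. Multiply the third formula of \eqref{eq:R} by the second,
and multiply \eqref{eq:R2} by the first formula of \eqref{eq:R}. This gives
\[
 \Rc(K^2\otimes\F)=\F\otimes K-\F^2\otimes E,\qquad
 \Rc(E\otimes K-E^2\otimes\F)=K^2\otimes E.
\]
Also $\Rc$ fixes $\Delta K$, $\Delta E$ and $\Delta\F$. So $\alg(\sigma_k)$
fixes $e_j$ and $f_j$ for $j\ne k,k+1$, and it sends
\begin{equation}\label{eq:linear}
\begin{aligned}
 f_k+f_{k+1}&\mapsto f_k+f_{k+1},&\qquad
 \kappa_kf_{k+1}&\mapsto f_k-\phi_k'e_{k+1},\\
 e_k+e_{k+1}&\mapsto e_k+e_{k+1},&
 e_k-\epsilon_kf_{k+1}&\mapsto\kappa_k'e_{k+1}.
\end{aligned}
\end{equation}
The four elements being mapped have the same span as
$e_k,f_k,e_{k+1},f_{k+1}$. Thus $\alg(\sigma_k)$ maps $H_a$ into $H_{a'}$, and
it maps onto $H_{a'}$ because it is injective.

Put $\xi=\xi'\circ B$, and lift the colors of $a$ to affine maps of $\C^2$:
\[
 \hat\chi_j^+(v)=\chi_j^+v+\xi(f_j)\begin{pmatrix}0\\1\end{pmatrix},\qquad
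 \hat\chi_j^-(v)=\chi_j^-v-\xi(e_j)\begin{pmatrix}1\\0\end{pmatrix}.
\]
Call this tuple $\hat a$, and lift $a'$ to $\hat a'$ in the same way using
$\xi'$. Every $\chi^+$ fixes $(0,1)^T$ and every $\chi^-$ fixes $(1,0)^T$. So
the translation parts simply add in a product of lifts with the same sign. In
particular $(\hat A_j^-)^{-1}(0)=(\xi(e_1+\cdots+e_j),0)^T$, and applying
$\hat A_j^+$ to this point gives the right side of \eqref{eq:cocycle}. Hence
$u_\xi$ is the translation part of $\rho_{\hat a}$, and likewise $u_{\xi'}$ is
that of $\rho_{\hat a'}$.

By Lemma~\ref{lem:holonomy} for the affine group, it now suffices to check
\eqref{eq:crossing} for $\hat a$ and $\hat a'$. The linear parts agree by
assumption, so we evaluate at $0$. The first two equations follow from the
left column of \eqref{eq:linear}. The third reads
\[
 \begin{pmatrix}
  -\xi(e_k-\epsilon_kf_{k+1})\\ \xi(\kappa_kf_{k+1})
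 \end{pmatrix}
 =
 \begin{pmatrix}
  -\xi'(\kappa_k'e_{k+1})\\ \xi'(f_k-\phi_k'e_{k+1})
 \end{pmatrix},
\]
which follows from the right column.
\end{proof}

\subsection{Proof of the duality}
Following \cite{M}, we grade $\U$ so that $K$ is odd and $E,\F$ are even, and we
regard $\mathfrak H_n$ as odd.

\begin{proof}[Proof of Theorem~\ref{thm:sw}]
For $j\ne k$, the element $\alpha_j^\nu$ commutes with $e_k$ and $f_k$. Indeed,
if $j<k$ they occupy different tensor factors, and if $j>k$ they anticommute in
exactly two factors. For $j=k$, equation \eqref{eq:casimir} gives
\begin{equation}\label{eq:pairing}
 [\alpha_j^2,e_j]=2\KK,\qquad[\alpha_j^1,f_j]=-2\KK,\qquad
 [\alpha_j^1,e_j]=[\alpha_j^2,f_j]=0.
\end{equation}

(2) It follows that $\alpha_j^\nu-\alpha_{j+1}^\nu$ commutes with $\sum_ke_k$
and $\sum_kf_k$. It anticommutes with $\KK$, so it supercommutes with the image
of $\U$. By Lemma~\ref{lem:clifford}(1), these differences satisfy Clifford
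relations over $R$. By Lemma~\ref{lem:clifford}(3), their ordered square-free
monomials are independent at every character of the reduced ring $R$, hence
independent over $R$. So they satisfy no further relations.

(1) For $\xi\in H_a^*$ put
$\alpha_\xi=\frac12\sum_j\bigl(\xi(e_j)\alpha_j^2-\xi(f_j)\alpha_j^1\bigr)
\in\U_a$. By \eqref{eq:pairing},
\[
 \alpha_\xi\KK=-\KK\alpha_\xi,\qquad
 [\alpha_\xi,h]=\xi(h)\KK\quad\text{for all }h\in H_a.
\]
These properties characterize $\alpha_\xi$. The difference of two solutions
commutes with $H_a$, hence with $\KK$ by Lemma~\ref{lem:clifford}(2). It also
anticommutes with $\KK$, so it is zero. Since $\alg(\beta)$ is an algebra
isomorphism fixing $\KK$, we conclude that
\[
 \alg(\beta)(\alpha_\xi)=\alpha_{\xi\circ B^{-1}}.
\]
By Theorem~\ref{thm:affine}, also
$u_\xi\circ\beta_*^{-1}=u_{\xi\circ B^{-1}}$. So the injective map
$u_\xi\mapsto\alpha_\xi$ intertwines the two braid actions. Finally,
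$\alpha_\xi$ lies in $\mathfrak H_n/\ker a$ exactly when
$\sum_j\xi(e_j)=\sum_j\xi(f_j)=0$, that is, when $u_\xi(y_n)=0$. By
\eqref{eq:burau} we may take $\phi_a(u_\xi)=\alpha_\xi$.
\end{proof}

\section{The double as an algebra automorphism}

From now on all characters are nonsingular and carry fractional eigenvalues,
which travel along the strands. Because $\Rc$ exchanges the Casimir elements,
$\alg(\beta)$ descends to an isomorphism $M_a\to M_{a'}$.

\subsection{The doubled braiding}
Let $\U$ act on $V_j^*$ through the antipode, and let
$W_j=V_j\boxtimes V_j^*$ be the resulting simple module over
$\U\otimes\U^{\mathrm{cop}}$. Let $v_0\in W_1\otimes\cdots\otimes W_n$ be the
product of the coevaluation vectors. Write $P$ for the flip of $\U\otimes\U$,
and put $\Rb=P\Rc^{-1}P$.

\begin{definition}[{\cite[\S6]{M}}]\label{def:double}
For an admissible crossing $\sigma$, the map
$\dbl(\sigma):W_1\otimes W_2\to W_1'\otimes W_2'$ is the linear map $C$ with
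$C(v_0)=v_0$ and
\[
 C\bigl((x\boxtimes y)\cdot w\bigr)
 =\bigl(\Rc(x)\boxtimes\Rb(y)\bigr)\cdot C(w)
 \qquad(x,y\in\U\otimes\U).
\]
Here $x$ acts on the factors $V$ and $y$ on the factors $V^*$. For an
admissible braid, $\dbl(\beta)$ is the composite of these maps and their
inverses.
\end{definition}

Identify $W_j$ with $\End V_j$, so that $W_1\otimes\cdots\otimes W_n=M_a$. Then
\begin{equation}\label{eq:bimodule}
 v_0=1,\qquad(x\boxtimes y)\cdot m=x\,m\,S(y),
\end{equation}
where $S$ is applied in every tensor factor.

\begin{proposition}\label{prop:double}
The map in Definition~\ref{def:double} exists and is unique, and
$\dbl(\beta)=\alg(\beta):M_a\to M_{a'}$.
\end{proposition}

\begin{proof}
Taking $y=1$ and $w=1$ shows that $C(x)=\Rc(x)$, so the only candidate is
$\alg(\sigma)$. By \eqref{eq:bimodule} it satisfies the definition provided
$\Rc S=S\Rb$. In terms of the anti-automorphism $\Theta=SP$, this equation is
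\[
 \Rc\,\Theta\,\Rc=\Theta .
\]
It holds on $\Delta(\U)$ because $\Theta\Delta=\Delta S$. The algebra
$\U\otimes\U$ is generated by $\Delta(\U)$, $E\otimes1$, $K\otimes\F$ and
$K^{\pm1}\otimes1$, and \eqref{eq:R} gives
\[
\begin{array}{c|c|c}
 z&\Theta(\Rc z)\,\Delta K&\Theta(z)\,\Delta K\\ \hline
 E\otimes1&-E\otimes1&-K\otimes E\\
 K\otimes\F&-K\otimes\F&-\F\otimes1\\
 K\otimes1&1\otimes K-E\otimes\F&K\otimes1
\end{array}
\]
By \eqref{eq:R} and \eqref{eq:R2}, $\Rc$ takes the middle column to the right
column. Since it fixes $\Delta K$, the equation holds on all generators.
\end{proof}

\subsection{The modified trace}
Let $\beta:a\to a$ be admissible. Since $\Rc$ fixes $\Delta(\U)$ and $\Rb$ fixes
$\Delta^{\mathrm{op}}(\U)$, the map $\dbl(\beta)$ is a module endomorphism.
The pivot of $\U$ is $K^{-1}$ and that of $\U^{\mathrm{cop}}$ is its inverse,
so the pivot of the double is $g=K^{-1}\boxtimes K$. The right partial quantum
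trace of $\dbl(\beta)$ is an endomorphism of the simple module $W_1$, hence a
scalar:
\begin{equation}\label{eq:ptr}
 \tr_{W_2\otimes\cdots\otimes W_n}
 \bigl((1\otimes g\otimes\cdots\otimes g)\,\dbl(\beta)\bigr)
 =\lambda\id_{W_1}.
\end{equation}
The modified trace of \cite{M} is compatible with right partial traces and
gives $W_1$ the dimension $\omega_1^{-2}$. That is,
\begin{equation}\label{eq:mt}
 \mt(\dbl(\beta))=\lambda/\omega_1^2 .
\end{equation}
We use nothing else about $\mt$, and \eqref{eq:mt} may be taken as its
definition.

\begin{remark}
The pivot of $\U^{\mathrm{cop}}$ is implicit in \cite{M}, but it is forced by
the modified dimension $1/\omega$ assigned there to $V^*$. The candidates are
$K^m$ with $m$ odd. We have
$\Delta^{\mathrm{op}}\Omega=\Omega\otimes K^{-1}+K\otimes\Omega$ up to terms
whose second factor anticommutes with $K$. Computed by a partial trace, its
modified trace on $V_1^*\otimes V_2^*$ is therefore $2\kappa_2^{(1-m)/2}$. For
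generic colors this module is a sum of two simple modules, each of which
contributes $1$. So $m=1$.
\end{remark}

\section{The doubled invariant is the torsion}

Fix an admissible braid $\beta:a\to a$, and let $B$ be the restriction of
$\alg(\beta)$ to $H=H_a$. Write $H=H_1\oplus H'$, where $H_1$ is spanned by
$e_1,f_1$ and $H'$ by the $e_j,f_j$ with $j\ge2$. Let $\pr:H\to H'$ be the
projection, and put
\[
 B'=\pr\circ B|_{H'}\in\End H'.
\]
Determinants on the zero space are $1$, which covers the case $n=1$.

\subsection{The partial trace is a determinant}

\begin{proposition}\label{prop:trace}
The scalar in \eqref{eq:ptr} is
$\lambda=\det(1-B')/(\kappa_2\cdots\kappa_n)$.
\end{proposition}

\begin{proof}
Write $M_a=\End V_1\otimes M'$ and identify $M'$ with $1\otimes M'$. Let
$\pi=\frac12\tr\otimes\id:M_a\to M'$. Evaluate \eqref{eq:ptr} at
$1\in\End V_1$ and apply $\frac12\tr$. This shows that $\lambda$ is the
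ordinary trace of the composite
\begin{equation}\label{eq:composite}
 M'\hookrightarrow M_a\xrightarrow{\ \dbl(\beta)\ }M_a
 \xrightarrow{\ \pi\ }M'\xrightarrow{\ g\otimes\cdots\otimes g\ }M'.
\end{equation}

By Lemma~\ref{lem:clifford}(3), $M_a$ is the Clifford algebra of $H$ and $M'$
is that of $H'$. As for any Clifford algebra, antisymmetrization
\[
 c(h_1\wedge\cdots\wedge h_r)
 =\frac1{r!}\sum_{s\in S_r}\operatorname{sgn}(s)\,h_{s(1)}\cdots h_{s(r)}
\]
is a linear isomorphism $c:\bigwedge H\to M_a$, and it takes $\bigwedge H'$
onto $M'$. We express each map in \eqref{eq:composite} through $c$.

By Proposition~\ref{prop:double}, $\dbl(\beta)$ is an algebra automorphism
extending $B$. So it becomes $\bigwedge B$.

The map $\pi$ becomes $\bigwedge\pr$. Indeed, $H_1$ anticommutes with $H'$, so
$c(\zeta\wedge\zeta')=c(\zeta)c(\zeta')$ for $\zeta\in\bigwedge H_1$ and
$\zeta'\in\bigwedge H'$. For $\zeta=e_1$, $f_1$ and $e_1\wedge f_1$, this
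element lies in $E\otimes M'$, $\F\otimes M'$ and $K\otimes M'$ respectively.
All three spaces are killed by $\pi$: the operators $E$ and $\F$ are traceless
because they anticommute with $K$, and $K$ is traceless by \eqref{eq:casimir}.

Put $\KK'=K_2\cdots K_n$. By \eqref{eq:bimodule} the last map is
\[
 m\longmapsto(\KK')^{-1}m\,(\KK')^{-1}
 =(\kappa_2\cdots\kappa_n)^{-1}\,(\KK')^{-1}m\,\KK'.
\]
Since $\KK'$ anticommutes with $H'$, this is multiplication by
$(-1)^r/(\kappa_2\cdots\kappa_n)$ on $\bigwedge^rH'$. Therefore
\[
 \kappa_2\cdots\kappa_n\,\lambda
 =\sum_r(-1)^r\tr\bigl({\textstyle\bigwedge^r}B'\bigr)=\det(1-B').\qedhere
\]
\end{proof}

\subsection{Comparison with Wada's determinant}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
The torsion is unchanged by conjugation, so we may assume $\rho=\rho_a$. We
compute the determinant $\delta$ of Proposition~\ref{prop:wada}.

By \eqref{eq:cocycle}, the cocycles with $u(y_1)=0$ are the $u_\xi$ with
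$\xi|_{H_1}=0$. By Theorem~\ref{thm:affine},
\[
 u_\xi-u_\xi\circ\beta_*=u_\eta,\qquad\eta=\xi\circ(1-B).
\]
Since $B$ fixes $\sum_ke_k$ and $\sum_kf_k$, the functional $\eta$ vanishes on
both. So \eqref{eq:cocycle} becomes
\[
 u_\xi(y_j)=A_j^+\sum_{k=2}^{j}
   \begin{pmatrix}\xi(e_k)\\ \xi(f_k)\end{pmatrix},\qquad
 u_\eta(y_j)=-A_j^+\sum_{k=j+1}^{n}
   \begin{pmatrix}\eta(e_k)\\ \eta(f_k)\end{pmatrix}.
\]
Give $(H')^*$ the coordinates dual to $e_2,f_2,\dots,e_n,f_n$. The map
defining $\delta$ factors as
\[
 \bigl(u_\xi(y_j)\bigr)_{j=2}^n\longmapsto\xi|_{H'}
 \longmapsto\eta|_{H'}\longmapsto\bigl(u_\eta(y_j)\bigr)_{j=1}^{n-1}.
\]
The first arrow is the inverse of a block triangular map with diagonal blocks
$A_2^+,\dots,A_n^+$. The second is the transpose of $1-B'$. The third is block
triangular with diagonal blocks $-A_1^+,\dots,-A_{n-1}^+$. Because
$\det(\pm A_j^+)=\kappa_1\cdots\kappa_j$, Proposition~\ref{prop:trace} gives
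\[
 \delta=\frac{\det A_1^+}{\det A_n^+}\det(1-B')
 =\frac{\det(1-B')}{\kappa_2\cdots\kappa_n}=\lambda .
\]
Finally, $\det(\rho(y_1)-1)=-\omega_1^2\ne0$ by \eqref{eq:omega}. By
\eqref{eq:mt} and Proposition~\ref{prop:wada},
\[
 \mt(\dbl(\beta))=\frac{\lambda}{\omega_1^2}
 =-\frac{\delta}{\det(\rho(y_1)-1)}=\pm\tau(L,\rho).\qedhere
\]
\end{proof}

\begin{example}
Take $n=2$ and $\beta=\sigma_1:a\to a$, whose closure is the unknot. The third
equation of \eqref{eq:crossing} gives $\epsilon_1=\kappa_1\epsilon_2$ and
$\kappa_1=\kappa_2+\phi_1\epsilon_2$. Then \eqref{eq:linear} gives
$B'e_2=(1-\kappa_2)e_2$ and $B'f_2=-(\phi_1/\kappa_1)e_2$. So
$\det(1-B')=\kappa_2$ and $\mt(\dbl(\sigma_1))=\omega_1^{-2}$, which is also the
value on the one-strand braid.
\end{example}

\end{document}
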